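\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[M\"obius bands and the index of minimal surfaces]{M\"obius bands and the index of complete minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Urbano's theorem that complete non-compact minimal surfaces of $\s^3$, $\RP^3$, $\s^2\times\R$ and $\s^2\times\s^1$, one-sided or two-sided, have infinite index.
\end{abstract}

\maketitle

\section{Introduction}

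The index of a minimal surface counts the independent normal deformations which decrease its area to second order. If the surface is two-sided, every compactly supported function defines a normal deformation. If it is one-sided, deformations are sections of a non-trivial line bundle, and useful ones are harder to find.

For {\it complete two-sided} surfaces, finite index implies compactness as soon as the scalar curvature of the ambient $3$-manifold has a positive lower bound. This belongs to the theory developed in \cite{FCS, FC, LR}, and its local counterpart is the radius estimate of Schoen and Yau \cite{SY}.

For {\it complete one-sided} surfaces, Ros \cite{R} built deformations from harmonic vector fields and ruled out stable examples in $\R^3$. With this method Urbano \cite[Theorems 2 and 3]{U} obtained the following result, for circles $\s^1(r)$ of radius $r\geq 1$:
\begin{quote}
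{\it In $\s^3$, $\RP^3$, $\s^2\times\R$ and $\s^2\times\s^1(r)$, every complete minimal surface of finite index is compact.}
\end{quote}
He first reduces the problem to surfaces whose oriented covering has infinite genus, and then applies on that covering an equivariant version of Fischer-Colbrie's theorem on $L^2$ eigenfunctions. His test functions give a strict inequality only in $\s^3$. In the products an equality case has to be analyzed. For $\RP^3$ there is a separate proof, which involves a four-fold covering, new test functions and a rigidity argument.

Here we prove the theorem for the four spaces at once. We keep the two underlying ideas: scalar curvature controls the two-sided part of the surface, and harmonic fields control the rest. The main change is that we pair the harmonic fields with the {\it Killing fields} of the ambient space. The second variation is then given by a single formula, which has a strict sign in all four spaces (Lemma~\ref{lm:identity}), so there is no equality case to study. The theorem follows by counting disjoint geodesic balls of radius $5$: an orientable ball is unstable, and a non-orientable one contains a M\"obius band, and M\"obius bands produce harmonic fields. We never pass to a covering of the surface, we use eigenfunctions only on compact domains, and we assume only textbook facts. The proof works for every $r>0$ and gives a little more:
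\begin{quote}
{\it A complete minimal surface of index $k$ in one of these spaces has intrinsic diameter at most $70k+10$.}
\end{quote}

Our test sections have close antecedents in work on {\it compact} minimal hypersurfaces. The map $F$ of Section 3 is the virtual immersion of a symmetric space introduced by Mendes and Radeschi \cite{MR}. In $\s^3$ the sections agree, up to a Hodge star, with those of Savo \cite{Sa} and of Ambrozio, Carlotto and Sharp \cite{ACS}, and the computation in Lemma~\ref{lm:identity} is parallel to \cite[Proposition 1]{ACS}. A version of its formula was obtained by Cavalcante, de Oliveira and Silva \cite{COS} for compact oriented surfaces in manifolds with an orthonormal frame of Killing fields, such as $\s^3$ and $\RP^3$. The Schoen--Yau estimate was used in \cite{LZ} to bound the diameter of two-sided surfaces of index one.

\section{Harmonic vector fields and M\"obius bands}

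Surfaces are connected and need not be orientable, and integrals are taken with respect to the Riemannian measure. A compact domain is a compact connected subsurface with smooth, possibly empty, boundary.

Let $\Sigma$ be a Riemannian surface with Gauss curvature $K$. A vector field $X$ on $\Sigma$ is {\it harmonic} if it is locally the gradient of a harmonic function or, equivalently, if its dual $1$-form is closed and coclosed. Bochner's formula then reads
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|X|^2=|\nabla X|^2+K|X|^2 .
\end{equation}
In a conformal parameter, harmonic fields correspond to holomorphic functions. So the zeros of $X$ are isolated unless $X\equiv0$, and the locally defined field $JX$, obtained by rotating $X$ through a right angle, is harmonic too. We write $H(\Sigma)$ for the space of harmonic fields with $\int_\Sigma|X|^2<\infty$.

The next lemma is the non-orientable form of the classical fact that handles carry square integrable harmonic forms.

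\begin{lemma}\label{lm:bands}
If $\Sigma$ contains $n\geq1$ pairwise disjoint compact M\"obius bands, then $\dim H(\Sigma)\geq n-1$.
\end{lemma}

\begin{proof}
Take a compact domain $\Omega$ with the bands in its interior, and cap its boundary circles with discs to get a closed non-orientable surface $S$. Replacing the bands by discs would give a closed connected surface of Euler characteristic $\chi(S)+n$. Hence $\chi(S)+n\leq2$, and $b_1(S)=1-\chi(S)\geq n-1$.

So there is an $(n-1)$-dimensional space $W$ of closed $1$-forms on $S$ in which only $0$ is exact. A closed form is exact near each cap. Thus, after changing a basis of $W$ by exact forms, we may assume that the forms of $W$ vanish near the caps. Extended by zero outside $\Omega$, they become closed forms on $\Sigma$ with compact support. Again only $0$ is exact, because a primitive on $\Sigma$ is constant near each circle of $\partial\Omega$, and so gives a primitive on $S$.

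Let $E$ be the $L^2$-closure of $\{df\,|\,f\in C_0^\infty(\Sigma)\}$, and for $\alpha\in W$ let $\omega$ be the component of $\alpha$ orthogonal to $E$. Then $\omega$ is weakly coclosed. It is also weakly closed, as $\alpha$ and the elements of $E$ are. By Weyl's lemma, $\omega$ is smooth and dual to an element of $H(\Sigma)$. If $\omega=0$, then $df_j\to\alpha$ in $L^2$ for some $f_j\in C_0^\infty(\Sigma)$. By the Poincar\'e inequality on compact domains, the $f_j$ converge in $L^2_{\rm loc}$, after subtracting constants, to a primitive of $\alpha$, and so $\alpha=0$. Therefore the linear map $\alpha\mapsto\omega$ is injective.
\end{proof}

\section{The Jacobi operator and the test sections}

From now on, $M$ is one of the orientable manifolds $\s^3$, $\RP^3$, $\s^2\times\R$ or $\s^2\times\s^1(r)$, $r>0$, where $\s^2$, $\s^3$ and $\RP^3$ have curvature one. Its scalar curvature $\rho$ is $6$ or $2$. In the two products, $\xi$ denotes a unit parallel field tangent to the second factor.

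Let $\Phi:\Sigma\to M$ be a minimal immersion, with second fundamental form $\sigma$, and let $N$ be a local unit normal. The Jacobi operator and the second variation form, for compactly supported normal sections $\eta$, are
\[
L=\Delta^\perp+|\sigma|^2+\Ric(N),\qquad Q(\eta)=-\int_\Sigma\langle L\eta,\eta\rangle .
\]
The number $\Index(\Phi)$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite. Equivalently, it is the supremum, over compact domains, of the number of negative Dirichlet eigenvalues of $-L$, counted with multiplicity. When it is zero, $\Phi$ is called stable.

If $\bar K$ is the sectional curvature of $M$ on the tangent planes of $\Sigma$, then $\rho/2=\bar K+\Ric(N)$, and the Gauss equation gives
\begin{equation}\label{eq:gauss}
K=\bar K-\tfrac12|\sigma|^2,\qquad L=\Delta^\perp-K+\tfrac12(\rho+|\sigma|^2).
\end{equation}
We have $\Ric(N)=2$ in $\s^3$ and $\RP^3$, and $\Ric(N)=|\xi^\top|^2$ in the products, where $\xi^\top$ is the part of $\xi$ tangent to $\Sigma$. The field $\xi^\top$ is harmonic, since $\langle\nabla_v\xi^\top,w\rangle=\langle\sigma(v,w),\xi\rangle$ is symmetric and traceless. If $\Sigma$ is complete and $\xi^\top\equiv0$, then $\Phi$ is a local isometry into some $\s^2\times\{t\}$, hence a covering map, hence an isometry. We then call $\Phi$ a {\it slice}. A slice has $H(\Sigma)=0$, and it is stable because $L=\Delta$. For every other complete minimal immersion, $\Ric(N)>0$ outside a discrete set.

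Now we define the test sections. Given a tangent vector $v$ of $M$, let $x$ and $v'$ be the components of its base point and of $v$ in the spherical factor, regarded as vectors of $\R^4$ or $\R^3$. (In $\s^3$ and $\RP^3$ we have $v'=v$.) Put
\[
F(v)=
\begin{cases}
x\wedge v'\in\Lambda^2\R^4=\R^6 & \text{in $\s^3$ and $\RP^3$},\\
(x\wedge v',\langle v,\xi\rangle)\in\Lambda^2\R^3\oplus\R=\R^4 & \text{in $\s^2\times\R$ and $\s^2\times\s^1(r)$}.
\end{cases}
\]
This makes sense in $\RP^3$ because $(-x)\wedge(-v)=x\wedge v$. So we have a map $F=(F_1,\dots,F_m):TM\to\R^m$, with $m=6$ or $m=4$, which is linear and isometric on each tangent space. Its components are the $1$-forms dual to a basis of Killing fields.

Fix an orientation of $M$, with cross product $\times$. For a vector field $X$ on $\Sigma$ we set
\[
\eta_a(X)=F_a(N\times X)\,N,\qquad 1\leq a\leq m .
\]
This expression does not change when $N$ is replaced by $-N$. Hence it defines a global normal section, whether $\Phi$ is one-sided or two-sided.

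\begin{lemma}\label{lm:identity}
If $X$ is harmonic and $\varphi\in C_0^\infty(\Sigma)$, then
\[
\sum_{a=1}^m Q\bigl(\varphi\,\eta_a(X)\bigr)=\int_\Sigma\bigl(|\nabla\varphi|^2-\Ric(N)\,\varphi^2\bigr)|X|^2 .
\]
\end{lemma}

\begin{proof}
Working locally, let $Y=N\times X=JX$, which is harmonic, and let $u=F(Y)$. Then $|u|=|Y|=|X|$. For $e$ tangent to $\Sigma$, the Euclidean derivative of $Y'$ along $e$ is $(\nabla_eY+\sigma(e,Y))'$ plus a multiple of $x$. Since $x\wedge x=0$ and $\xi$ is parallel,
\[
du(e)=F(\nabla_eY)+F(\sigma(e,Y))+e'\wedge Y' .
\]
The three terms are mutually orthogonal, because $F$ is isometric and $e',Y'$ are orthogonal to $x$. At a given point, take an orthonormal basis $\{e_1,e_2\}$ with $Y=|Y|e_1$. By minimality $\sum_i|\sigma(e_i,e_1)|^2=\frac12|\sigma|^2$, and in the four spaces $|e_2'\wedge e_1'|^2=\bar K$. Therefore
\[
|du|^2=|\nabla Y|^2+\bigl(\tfrac12|\sigma|^2+\bar K\bigr)|Y|^2 .
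\]
Writing $\eta_a=\eta_a(X)=u_aN$, and using \eqref{eq:bochner} and \eqref{eq:gauss}, we get
\begin{align*}
\sum_a\langle L\eta_a,\eta_a\rangle
&=\tfrac12\Delta|Y|^2-|du|^2+\bigl(|\sigma|^2+\Ric(N)\bigr)|Y|^2\\
&=\bigl(K-\bar K+\tfrac12|\sigma|^2+\Ric(N)\bigr)|Y|^2=\Ric(N)\,|X|^2 .
\end{align*}
The lemma follows, since an integration by parts gives
\[
Q(\varphi\eta_a)=\int_\Sigma\bigl(|\nabla\varphi|^2|\eta_a|^2-\varphi^2\langle L\eta_a,\eta_a\rangle\bigr).\qedhere
\]
\end{proof}

\section{Statement and proof of the theorem}

In this section $\Sigma$ is complete, and $B(p,R)$ is its open geodesic ball of center $p$ and radius $R$. We need two sources of index. The first one is the space $H(\Sigma)$, through the dimension count used by Ros \cite{R}.

\begin{proposition}\label{pr:harmonic}
$\dim H(\Sigma)\leq m\,\Index(\Phi)$.
\end{proposition}

\begin{proof}
We may assume that $\Phi$ is not a slice, so that $\Ric(N)>0$ almost everywhere. Let $V\subset H(\Sigma)$ be a finite-dimensional subspace. By completeness there are $\varphi_j\in C_0^\infty(\Sigma)$ with $0\leq\varphi_j\leq1$, $\varphi_j\to1$ pointwise and $\sup|\nabla\varphi_j|\to0$. By Lemma~\ref{lm:identity} and dominated convergence, the quadratic forms
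\[
q_j(X)=\sum_aQ\bigl(\varphi_j\eta_a(X)\bigr),\qquad X\in V,
\]
converge to the negative definite form $-\int_\Sigma\Ric(N)|X|^2$. As $\dim V<\infty$, some $q_j$ is negative definite.

Fix this $j$ and a compact domain containing the support of $\varphi_j$. Let $\zeta_1,\dots,\zeta_l$, $l\leq\Index(\Phi)$, span the Dirichlet eigenspaces of $-L$ on this domain with negative eigenvalues. If $X\in V$ satisfies the $ml$ linear equations $\int\langle\varphi_j\eta_a(X),\zeta_i\rangle=0$, then $q_j(X)\geq0$, and so $X=0$. Hence $\dim V\leq ml$.
\end{proof}

The second source is the known radius estimate for stable two-sided surfaces. We include its proof, which is the Bonnet--Myers argument of \cite{SY, FC}.

\begin{proposition}[\cite{SY, FC}]\label{pr:ball}
If $B(p,5)$ is orientable and different from $\Sigma$, then $Q(\eta)<0$ for some normal section $\eta$ with compact support in $B(p,5)$.
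\end{proposition}

\begin{proof}
Suppose that there is no such section. As $M$ is orientable, the ball is two-sided, and on it $L$ acts on functions. Take a compact domain $\Omega\subset B(p,5)$ with $\overline{B(p,4)}$ in its interior. The first Dirichlet eigenvalue of $-L$ on $\Omega$ is non-negative. So in the interior of $\Omega$ we have a positive eigenfunction $e^w$ with $Le^w\leq0$. From \eqref{eq:gauss} and $\rho\geq2$,
\[
K-\Delta w\geq1+|\nabla w|^2 .
\]
Consider the metric $\hat g=e^{2w}\langle\,,\rangle$, whose curvature is $e^{-2w}(K-\Delta w)$. The ball $\overline{B(p,4)}$ is compact and contains points at distance exactly $4$ from $p$. Hence there is a $\hat g$-shortest curve from $p$ to the set of these points, and it is a $\hat g$-geodesic. We parametrize it by the arc length $s\in[0,\ell]$ of the original metric, so that $\ell\geq4$.

Let $f(s)=\sin(\pi s/\ell)$. The second variation of $\hat g$-length, in the direction of $e^{w/2}f$ times the $\hat g$-unit normal of the curve, gives
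\begin{align*}
0&\leq\int_0^\ell\Bigl\{\bigl(\dot f+\tfrac12\dot wf\bigr)^2-(K-\Delta w)f^2\Bigr\}ds
\leq\int_0^\ell\Bigl\{\bigl(\dot f+\tfrac12\dot wf\bigr)^2-\dot w^2f^2-f^2\Bigr\}ds\\
&=\int_0^\ell\Bigl\{\tfrac43\dot f^2-f^2-\tfrac13\bigl(\dot f-\tfrac32\dot wf\bigr)^2\Bigr\}ds
\leq\frac\ell2\Bigl(\frac{4\pi^2}{3\ell^2}-1\Bigr).
\end{align*}
Thus $\ell\leq2\pi/\sqrt3<4$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Phi:\Sigma\to M$ be a minimal immersion, one-sided or two-sided, of a complete surface, where $M$ is $\s^3$, $\RP^3$, $\s^2\times\R$ or $\s^2\times\s^1(r)$, $r>0$.
\begin{enumerate}
\item We have $\diam(\Sigma)\leq70\,\Index(\Phi)+10$. In particular, $\Index(\Phi)=\infty$ whenever $\Sigma$ is not compact.
\item In $\s^2\times\R$, the index is zero if $\Phi$ is a slice and infinite otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $k=\Index(\Phi)$ is finite. Consider $n\geq2$ pairwise disjoint balls of radius $5$ in $\Sigma$. Sections with disjoint supports are $Q$-orthogonal, so by Proposition~\ref{pr:ball} at most $k$ of the balls are orientable. Each of the others contains a M\"obius band, so by Lemma~\ref{lm:bands} and Proposition~\ref{pr:harmonic} there are at most $\dim H(\Sigma)+1\leq6k+1$ of them. Hence
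\[
n\leq7k+1 .
\]
If two points of $\Sigma$ were at distance greater than $70k+10$, a minimizing geodesic between them would contain $7k+2$ points at mutual distances at least $10$. These would be the centers of $7k+2$ disjoint balls of radius $5$, which is impossible. This proves the diameter bound, and $\Sigma$, being complete and bounded, is compact.

Finally, on a compact minimal surface of $\s^2\times\R$ the height function is harmonic, hence constant. So $\Phi$ is a slice, which is stable, and (2) follows from (1).
\end{proof}

\begin{remark}
For compact $\Sigma$ we have $\dim H(\Sigma)=b_1(\Sigma)$. So in $\s^2\times\s^1(r)$, for any $r>0$, Proposition~\ref{pr:harmonic} gives $\Index(\Phi)\geq g/2$ if $\Sigma$ is orientable of genus $g$, and $\Index(\Phi)\geq g/4$ if $\Sigma$ is non-orientable and its oriented covering has genus $g$. The corresponding bounds in \cite[Theorem 4]{U} are $(2g-1)/5$ and $(g-1)/5$, for $r\geq1$.
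\end{remark}

\end{document}
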